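\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main1}}
\newtheorem*{thmB}{Theorem \ref{main2}}
\newtheorem*{thmC}{Theorem \ref{main3}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Ideal Triangulations in Which Every Essential Surface Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walsh's theorem on putting essential surfaces into spun-normal form excludes fibers and virtual fibers. Bryant showed that a given once-punctured fiber is spun-normal in some ideal triangulation. We prove that every compact, orientable, irreducible, $\partial$-irreducible 3-manifold bounded by tori has a single ideal triangulation in which every essential surface of every finite cover can be made spun-normal, with any prescribed directions of spinning. For a hyperbolic manifold and covers of bounded degree, the triangulation can be chosen taut. Tautness cannot be replaced by a strict angle structure, and the fiber of a once-punctured torus bundle is not spun-normal in any geometric triangulation.
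\end{abstract}
\maketitle

\section{Introduction}

Thurston's spun-normal surfaces allow a surface with boundary to be described by finitely many integers in an ideal triangulation. The basic existence theorem is due to Walsh \cite{Walsh}. In an ideal triangulation of a cusped hyperbolic 3-manifold with essential edges, an essential surface can be made spun-normal provided it is not a virtual fiber. Kang and Rubinstein \cite{KR1,KR2} treat 1-efficient triangulations and toroidal manifolds, where bundle structures are again exceptional. The exception is necessary, since the fiber of the figure-eight knot complement is not spun-normal in the standard triangulation \cite{Kang}.

Cooper, Tillmann, and Worden \cite{CTW} found a five-tetrahedron triangulation of that manifold, with a taut angle structure, in which the fiber is spun-normal. They asked whether the fiber of a once-cusped hyperbolic manifold is always spun-normal in some triangulation. Bryant \cite{Bryant} proved this for once-punctured fibers, by inflating and crushing triangulations. His triangulation is adapted to one given fiber, and it is not shown to have essential edges. He asks \cite[\S5.1]{Bryant} whether it can be chosen with a strict, taut, or semi-angle structure, and whether immersed virtual fibers can be treated.

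We remove the exception for all surfaces at once. Call an ideal triangulation \emph{universal} if every essential surface can be made spun-normal in it, for every choice of spinning directions at the cusps. Throughout, $M$ is a compact, connected, orientable, irreducible, $\partial$-irreducible 3-manifold whose boundary is a non-empty union of tori.

Section \ref{Sec:2} reduces the problem to a finiteness property of sets of edges in covering spaces. Section \ref{Sec:3} gives two ways to obtain this property: regluing subdivided faces in Subsection \ref{sec:reglue}, and lune moves on taut triangulations in Subsection \ref{sec:lune}. The main theorems are proved in Section \ref{Sec:4}. The first extends Bryant's theorem to any number of cusps and punctures. It also answers his question on virtual fibers, with one triangulation for all of them.

\begin{thmA}
From an ideal triangulation $\T$ of $M$ with $n$ tetrahedra one can construct, by a fixed local rule, an ideal triangulation $\T'$ of $M$ with $25n$ tetrahedra whose lift to every finite cover of $M$ is universal. If $\T$ has essential edges, then so does $\T'$.
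\end{thmA}

The second answers the taut and semi-angle cases of his other question.

\begin{thmB}
Let $M$ be hyperbolic and let $d\geq1$. Then $M$ has a taut ideal triangulation whose lift to every cover of degree at most $d$ is universal. In particular, $M$ has a universal triangulation that is taut, is 1-efficient, and has essential edges.
\end{thmB}

One would like a universal triangulation that is geometric, or that at least has a strict angle structure. The third theorem shows that this is impossible in general.

\begin{thmC}
Let $M$ fiber over the circle with fiber a once-punctured torus $F$, and let $\T$ be an ideal triangulation of $M$ with a strict angle structure. Then at most one of the two spinning directions is realized by a spun-normal surface isotopic to $\mathring F$. If $\T$ is geometric, then neither is realized.
\end{thmC}

Section \ref{Sec:5} has two examples. The first answers negatively Walsh's question \cite[\S5]{Walsh} whether a fiber must be either spun-normal or a union of faces. The second shows that one direction can occur in Theorem \ref{main3}. We do not decide whether every hyperbolic bundle has a triangulation with a strict angle structure in which the fiber spins in at least one direction.

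\section{Triangulations and Normal Surface Theory}\label{Sec:2}

An \emph{ideal triangulation} $\T$ of $M$ presents $\mathring M$ as finitely many model tetrahedra, with faces identified in pairs and vertices removed. Edges may have any degree. Covers of $M$ are given the lifted triangulation. An edge is \emph{essential} if its lifts to the universal cover join distinct ideal vertices. We call $M$ \emph{hyperbolic} if $\mathring M$ has a complete hyperbolic metric of finite volume.

The \emph{dual spine} $X$ of $\T$ has a vertex in each tetrahedron, a 1-cell through each face, and a 2-cell meeting each edge at its midpoint. Three \emph{sheets} meet along each 1-cell, and $M\setminus X$ is a collar of $\partial M$.

A \emph{semi-angle structure} assigns a non-negative angle to each pair of opposite edges of each tetrahedron, so that the three angles of a tetrahedron sum to $\pi$ and the angles around each edge sum to $2\pi$. It is \emph{strict} if all angles are positive. A triangulation is \emph{geometric} if it is realized by positively oriented ideal tetrahedra in the complete hyperbolic metric. Its dihedral angles then form a strict angle structure.

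A triangulation is \emph{taut} \cite{LackTaut} if the 1-cells of $X$ are oriented so that two enter and two leave each vertex, and the boundary of each 2-cell consists of two directed paths from one corner to another. We call these paths the \emph{sides} of the 2-cell. Giving those two corners angle $\pi$, and all others angle $0$, defines a semi-angle structure. Suppose the faces are given non-negative integer weights, with equal totals on the two sides of each 2-cell. Then parallel copies of the faces join to form a surface, which is said to be \emph{carried} by $\T$. We use the following known results.

\begin{theorem}\label{known}
Let $M$ be hyperbolic.
\begin{enumerate}
\item $M$ has a taut triangulation that carries a non-empty surface, and carried surfaces are incompressible \cite[Theorems 1--3]{LackTaut}.
\item A taut triangulation of $M$ has essential edges \cite{HRST} and is 1-efficient \cite{KRtaut}.
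\end{enumerate}
\end{theorem}

When $M$ fibers, any layered triangulation will do in (1).

\subsection{Spun-Normal Surfaces and Stopping Sets}

A compact, properly embedded surface $S\subset M$ is \emph{essential} if it is two-sided, incompressible, and $\partial$-incompressible, and has no sphere or disc components. A properly embedded surface in $\mathring M$ is \emph{spun-normal} if it meets the tetrahedra in normal triangles and finitely many normal quadrilaterals. We include closed normal surfaces in this term.

Identify $\mathring M$ with $M\cup(\partial M\times[0,\infty))$ so that $X\subset M$, and so that $\T$ is a product on the cusps $\partial M\times[0,\infty)$. On each boundary torus $T$ meeting an essential surface $S$, choose coordinates $T=\R^2/\Z^2$ in which the curves of $\partial S$ are $\{y=y_j\}$. A \emph{direction} $\epsilon$ is a choice of sign $\epsilon_T$ for each such torus. Let $S_\epsilon$ be the union of $S$ with the annuli
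\[
\{(x,\,y_j+\epsilon_T r,\,r): x\in\R/\Z,\ r\geq0\}.
\]
Outside a compact set, $S_\epsilon$ consists of normal triangles. We say that $S$ \emph{spins in the direction $\epsilon$} if a compactly supported isotopy makes $S_\epsilon$ spun-normal. Conversely, the ends of any spun-normal surface isotopic to $\mathring S$ have this form for some $\epsilon$, up to normal isotopy \cite{Tillmann}. A triangulation is \emph{universal} if every essential surface spins in every direction.

A set $B$ of edges in a cover of $M$ is a \emph{stopping set} if no face has exactly one of its three sides in $B$. The name is borrowed from coding theory \cite{Di}. Equivalently, the union $X_B$ of the closed 2-cells dual to $B$ has no free 1-cell. The complement $U$ of a stopping set is called \emph{closed}: if two sides of a face lie in $U$, then so does the third. Every set of edges lies in a smallest closed set, its \emph{closure}. A cover \emph{has finite closures} if the closure of each finite set of edges is finite.

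The next result uses $X_B$ as a barrier to normalization, in the manner of Jaco and Rubinstein \cite{JR}. The normalization moves are the usual ones, as in \cite{Walsh}.

\begin{proposition}\label{normalize}
Let $S$ be essential and let $\epsilon$ be a direction. For each component $S_j$ of $S$, let $M_j$ be the cover corresponding to $\pi_1S_j$, and let $\hat S_j$ be the homeomorphic lift of $(S_j)_\epsilon$ carrying $\pi_1M_j$. Suppose that each finite set of edges of $M_j$ lies in a closed set whose edges contain, in total, only finitely many points of $\hat S_j$. Then $S$ spins in the direction $\epsilon$.

In particular, if every $M_j$ has finite closures, then $S$ spins in every direction.
\end{proposition}

\begin{proof}
Distinct ends of $\hat S_j$ lie in distinct cusps of $M_j$. Otherwise an arc of $S_j$ joining distinct boundary components would be homotopic into $\partial M$ relative to its endpoints, which is impossible for an essential surface. For the same reason, each such cusp is an annulus times $[0,\infty)$. The end of $\hat S_j$ is a graph over half of that annulus, so it meets each vertical ray at most once. Thus $\hat S_j$ meets each edge finitely often, and the last assertion follows from the first.

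Choose a closed set $U_j$, as in the hypothesis, containing all edges of all tetrahedra that meet the compact part $S_j$ of $\hat S_j$. Let $B_j$ be its complement. Then:
\begin{enumerate}
\item[(i)] $\hat S_j$ does not meet $X_{B_j}$ within the 2-skeleton of the triangulation;
\item[(ii)] $\hat S_j$ meets each half of each edge of $B_j$ at most once.
\end{enumerate}
Put $S_\epsilon$ in general position, and alternate the following two steps in $\mathring M$.

\emph{Step 1.} Compress along innermost circles in faces, and then inside tetrahedra, until the surface meets the faces in arcs and the tetrahedra in discs. This takes finitely many compressions, because the surface is normal outside a compact set. Each compression splits off a sphere, which we discard. By irreducibility the effect is a compactly supported isotopy. The intersection with the 2-skeleton only shrinks, so (i) and (ii) persist.

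\emph{Step 2.} Suppose some disc meets an edge $e$ of its model tetrahedron $\Delta$ more than once. Choose such a disc and two such points $p,q$ that are innermost on $e$. Any other disc meets $[p,q]$ an even number of times, so the surface misses the interior of $[p,q]$. Hence $[p,q]$ and an arc in the disc bound a bigon in $\Delta$, and we push the surface across it. This deletes $p$ and $q$, creates no points on edges, and changes the intersection with the 2-skeleton only near $[p,q]$.

Lift Step 2 to the relevant $\hat S_j$. We claim that $e\in U_j$. Since $U_j$ is closed, being equal or joined by an edge of $U_j$ is an equivalence relation on the vertices of $\Delta$. Suppose $e\in B_j$, and consider the edges joining the class of one endpoint of $e$ to the remaining vertices. They all lie in $B_j$, and their dual cells meet $\partial\Delta$ in a circle separating the two halves of $e$. By (i), the boundary of our disc lies on one side of this circle. By (ii) it meets $e$ at most once, a contradiction.

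Thus Step 2 preserves (i) and (ii), and it reduces the finite number of points of the $\hat S_j$ on edges of the $U_j$. So the process stops. At that stage each disc meets each model edge at most once, and is a normal triangle or quadrilateral.
\end{proof}

\subsection{Fibers and Stopping Sets}

In this subsection $M$ is hyperbolic and $\T$ has essential edges. Together with Proposition \ref{normalize}, the first lemma recovers Walsh's theorem.

\begin{lemma}\label{gf}
If $H<\pi_1M$ is geometrically finite, then the corresponding cover has finite closures.
\end{lemma}

\begin{proof}
Let $V$ be a finite set of ideal vertices of the cover. The set of edges with both ends in $V$ is closed, so it suffices to show that this set is finite. The preimage $\tilde V\subset\partial\mathbb H^3$ is a finite union of $H$-orbits. Fix $p\in\tilde V$, place it at $\infty$ in the upper half-space model, and let $H_p$ be its stabilizer in $H$.

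The point $p$ is parabolic for $\pi_1M$, so it is not a conical limit point of $H$. By Beardon and Maskit \cite{BM}, it lies in the domain of discontinuity of $H$, is a doubly cusped parabolic point of $H$, or has $H_p\cong\Z^2$. In each case some subset of $\mathbb C$ is precisely invariant under $H_p$ and has complement bounded modulo $H_p$. This subset is, respectively, the exterior of a disc, a pair of half-planes, or the empty set. It meets each $H$-orbit in at most one $H_p$-orbit. Hence $\tilde V\setminus\{p\}$ is bounded modulo $H_p$.

The edges at $p$ are essential, so their other ends lie in $\mathbb C$. These edges form finitely many orbits under a lattice of translations, so only finitely many end in any bounded set. Therefore, modulo $H_p$, only finitely many edges join $p$ to $\tilde V$.
\end{proof}

For fibers, one compact barrier is enough.

\begin{lemma}\label{fiber}
Let $\phi\colon\pi_1M\to\Z$ be induced by a fibration with connected fiber. Suppose $\T$ has a stopping set $B_0$ such that $X_{B_0}$ is connected and the image of $\pi_1X_{B_0}$ is a non-abelian subgroup of $\ker\phi$. Then the infinite cyclic cover $\hat M$ determined by $\phi$ has finite closures.
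\end{lemma}

\begin{proof}
We use rational homology. Let $t$ generate the deck group, and give the edges of $\hat M$ integer heights with $h(te)=h(e)+1$. Let $X_+$ and $X_-$ be the unions of the closed 2-cells dual to edges with $h\geq0$ and $h<0$, respectively. Their intersection is compact, and their union has the homotopy type of the fiber. By Mayer--Vietoris, $H_1(X_+)$ is finite dimensional.

Let $B$ be the largest stopping set contained in $\{h\geq0\}$. It is the complement of the closure of $\{h<0\}$. Adding to $B$ the support of a relative 2-cycle of $(X_+,X_B)$ gives another stopping set. By maximality $H_2(X_+,X_B)=0$, so $H_1(X_B)$ is finite dimensional.

Maximality also gives $tB\subset B$. Thus if $B$ contains one lift of an edge of $M$, it contains all sufficiently high lifts. Moreover $X_{B_0}$ lifts homeomorphically to $\hat M$, and its high lifts lie in $X_B$. Let $Z$ be the component of the image of $X_B$ in $M$ that contains $X_{B_0}$, and let $\hat Z$ be its full preimage.

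We claim that $\chi(Z)\geq0$. If not, $H_1(\hat Z)$ has positive rank over $\mathbb Q[t^{\pm1}]$, so some cycle $z$ has translates $t^kz$ that are linearly independent in $H_1(\hat Z)$. For large $k$ these lie in $\hat Z\cap X_B$, which is a union of components of $X_B$. This contradicts the finite dimensionality of $H_1(X_B)$.

Let $N$ be a regular neighborhood of $Z$, so $\chi(\partial N)\geq0$. Every component of $M\setminus N$ meets $\partial M$, because $Z\subset X$. Also $N$ lies in no ball, solid torus, or collar of a boundary torus, because $\pi_1N$ has non-abelian image. A sphere in $M$ bounds a ball, and a compressible torus bounds a solid torus or a region inside a ball. So $\partial N$ contains neither. It therefore consists of incompressible tori, and $M\setminus N$ is a union of collars of boundary tori.

An edge missing $Z$ would lie in one of these collars and be inessential. Hence $Z=X$, and $B$ contains all sufficiently high edges. That is, the closure of $\{h<0\}$ has height bounded above. Symmetrically, the closure of $\{h>0\}$ has height bounded below. A finite set lies in a translate of each, so its closure is finite.
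\end{proof}

\section{Modifying Ideal Triangulations}\label{Sec:3}

Both constructions use the \emph{0-2 move}. It cuts along two faces with a common edge and inserts a \emph{pillow}, which is a pair of tetrahedra glued to each other along two faces. The dual operation on spines is the \emph{lune move}. These moves do not change the manifold \cite[\S1.2]{Matveev}.

\subsection{Regluing Faces}\label{sec:reglue}

We place a small stopping set at every face, in the spirit of Bing's house with two rooms. Subdividing a triangulation and then merging the new vertices with ideal ones is also the strategy of \cite{KSS}, where it is used to produce essential edges.

For each face $\sigma$ of $\T$, label its corners $a,b,c$ and its two sides $+$ and $-$. Add interior vertices $a',b',c'$, and subdivide $\sigma$ as an octahedron with the face $abc$ removed. The seven triangles are
\[
0=a'b'c',\quad 1=ab'c',\quad 2=a'bc',\quad 3=a'b'c,\quad 4=a'bc,\quad 5=ab'c,\quad 6=abc'.
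\]
Subdivide each model tetrahedron by taking its four faces in turn. At each turn, replace the current tetrahedron on that face by the cone from its opposite vertex to the seven triangles. This gives $1+4\cdot6=25$ tetrahedra.

Write $i^{\pm}$ for the copy of triangle $i$ on the side $\pm$ of $\sigma$. Instead of restoring the original gluing, identify the pairs
\begin{equation}\label{pairs}
0^+1^+,\quad 0^-2^-,\quad 1^-3^+,\quad 2^+3^-,\quad 4^+4^-,\quad 5^+5^-,\quad 6^+6^-,
\end{equation}
matching vertices by letter and ignoring primes. Call the result $\T'$.

\begin{lemma}\label{ball}
$\T'$ is an ideal triangulation of $M$. If $\T$ has essential edges, so does $\T'$.
\end{lemma}

\begin{proof}
Coning each face to the centers of the adjacent model tetrahedra divides the underlying space of $\T$ into bipyramids. The regluing replaces each bipyramid by a complex $P$ of fourteen tetrahedra, namely the cones on the triangles $i^\pm$, which we also denote by $i^\pm$. We show that $P$ is a ball with the same boundary as the bipyramid and with no interior vertices.

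Give the cone points the letter $z$, and name each face of a tetrahedron by the letter of the opposite vertex. The $z$-faces are glued as in \eqref{pairs}. On either side, the other gluings are
\[
a:\ 01,\ 26,\ 35,\ 4\partial;\qquad b:\ 02,\ 16,\ 34,\ 5\partial;\qquad c:\ 03,\ 15,\ 24,\ 6\partial,
\]
where $\partial$ indicates a boundary face. Flatten six pillows, in the order of Table \ref{tab:pillows}. Each flattening merges two edges, one in each tetrahedron of the pillow. The last column lists the full cycle of tetrahedra around the first of these edges. It omits the second tetrahedron, so the two edges are distinct and the flattening is the inverse of a 0-2 move.

\begin{table}[ht]
\centering
\begin{tabular}{ccll}
pillow & common faces & new gluings & cycle\\ \hline
$0^+,1^+$ & $a,z$ & $b:2^+6^+,\quad c:3^+5^+$ & $0^+2^+4^+3^+$\\
$2^+,6^+$ & $a,b$ & $c:4^+\partial,\quad z:3^-6^-$ & $2^+4^+4^-2^-0^-3^-$\\
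$3^+,5^+$ & $a,c$ & $b:4^+\partial,\quad z:1^-5^-$ & $3^+4^+4^-3^-6^-1^-$\\
$0^-,2^-$ & $b,z$ & $a:1^-6^-,\quad c:3^-4^-$ & $0^-1^-5^-3^-$\\
$1^-,6^-$ & $a,b$ & $c:5^-\partial,\quad z:3^-5^-$ & $1^-5^-$\\
$3^-,5^-$ & $a,z$ & $b:4^-\partial,\quad c:4^-\partial$ & $3^-4^-$
\end{tabular}
\medskip
\caption{Reducing $P$ to a bipyramid.}\label{tab:pillows}
\end{table}

What remains is the bipyramid $4^+\cup4^-$, and each boundary face has kept its letter and its sign. So $P$ arises from the bipyramid by six 0-2 moves, which proves the first assertion.

Forgetting primes maps each of the $25$ small tetrahedra isomorphically onto the model tetrahedron containing it. These maps respect the gluings, so they define a simplicial map $\T'\to\T$ taking edges to edges. Lift it to the universal covers. An edge with equal endpoints is sent to an edge with equal endpoints, which proves the second assertion.
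\end{proof}

\begin{proposition}\label{allcovers}
Every cover of $(M,\T')$ has finite closures.
\end{proposition}

\begin{proof}
The construction is local, so a cover of $\T'$ is obtained by applying it to the corresponding cover of $\T$. Let $\sigma$ be a face of the latter. Before gluing, call an edge of a small tetrahedron a \emph{$\sigma$-edge} if one of its endpoints is a primed vertex of $\sigma$. All sides of the triangles $0,1,2,3$ of $\sigma$ are $\sigma$-edges, and the triangles $4,5,6$ keep their original gluings. Hence the gluings identify $\sigma$-edges only with $\sigma$-edges, and these define a finite set $B_\sigma$ of edges of the cover.

A small face with a primed vertex of $\sigma$ has at least two sides in $B_\sigma$, and any other face has none. So $B_\sigma$ is a stopping set. Every small face has a primed vertex, and therefore has a side in some $B_\sigma$.

Let $E$ be a finite set of edges and let $U$ be its closure. Only finitely many $B_\sigma$ meet $E$, and $U$ is disjoint from all the others. Hence only finitely many faces have all three sides in $U$. Each edge of $U\setminus E$ is a side of such a face, so $U$ is finite.
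\end{proof}

\subsection{Lune Moves on Taut Triangulations}\label{sec:lune}

Let $X$ be the spine of a taut triangulation. The orientations of its 1-cells define \emph{above} and \emph{below}. A finite graph $Q$ embedded in $X\setminus X^{(0)}$ is \emph{horizontal} if its vertices are the points of $Q\cap X^{(1)}$, each of its edges crosses a 2-cell from one side to the other, and at each vertex at most one edge leaves along each sheet.

A horizontal graph $Q$ has a thickening $Q\times[0,1]\subset X$, with the intervals over its vertices running upward along 1-cells. Suppose $p\colon G\to Q$ is a locally injective map of finite graphs and $(p,h)\colon G\to Q\times[0,1]$ is an embedding. Then its image is again horizontal.

Let $\eta$ be an edge of $Q$ with distinct endpoints. A neighborhood of $\eta$ in $X$ has the form $\mathsf H\times[-1,1]$. Here $\mathsf H$ is the tree with one middle edge and four outer edges, $\eta$ is the middle edge at height $0$, and the 1-cells point upward. The lune move along $\eta$ replaces this product by the trace of a Whitehead move on $\mathsf H$ at height $-\frac12$, followed by its inverse at height $\frac12$. It splits the 2-cell containing $\eta$ into an upper and a lower cell, and creates a bigon between the two new vertices.

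Orient the new 1-cells upward. Two enter and two leave each new vertex, and each 2-cell is still bounded by two directed paths. So the new spine is taut. The graph $Q$ becomes a horizontal graph in which $\eta$ is replaced by an edge $\eta'$ crossing the bigon. We will use the following feature: \emph{the two outer sheets at an endpoint of $\eta$ are attached to different endpoints of $\eta'$.}

Call the components of $X\setminus(X^{(1)}\cup Q)$ \emph{regions}. The next lemma removes the free boundary of a union of regions, provided that boundary lies in $Q$.

\begin{lemma}\label{seal}
Let $Q$ be a connected horizontal graph with at least one edge, and let $N$ be a regular neighborhood of $Q$ in $M$. Suppose some regions are marked, so that:
\begin{enumerate}
\item[(a)] at no point of $X^{(1)}\setminus(X^{(0)}\cup Q)$ is exactly one of the three sheets marked;
\item[(b)] there is a marked sheet just above some vertex of $Q$, and a marked sheet just below some vertex of $Q$.
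\end{enumerate}
Let $Y$ be the closure of the union of the marked regions. Then lune moves inside $N$ produce a taut triangulation with a stopping set $B$ such that $X_B\subset Y\cup N$, and $X_B$ contains a graph in $N$ whose inclusion into $N$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
We first extend a marking across a lune move along $\eta$. The old regions keep their marks. There are two new regions, the halves of the bigon. Mark the upper half exactly when there is a marked outer sheet just above each endpoint of $\eta'$, and treat the lower half similarly.

The number of outer sheets marked just above height $0$ is not one. Otherwise (a) at one endpoint of $\eta$ would force the middle sheet to be marked, and (a) would fail at the other endpoint. So if the upper half of the bigon is unmarked, each endpoint of $\eta'$ has zero or two marked sheets above it. If it is marked, each has at least two. The same holds below, so (a) is preserved. Condition (b) is preserved because a marked middle sheet is always accompanied by a marked outer sheet.

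Suppose some edge of $Q$ has an unmarked region above it. By (b) and connectedness, there is such an edge $\eta$ with a marked sheet just above one of its endpoints $x$. By (a), both other sheets at $x$ are marked above. In particular $\eta$ is not a loop. Perform the lune move along $\eta$. Those two sheets are attached to different endpoints of $\eta'$, so $\eta'$ is marked above. The status of the other edges is unchanged. Repeating this, we arrange that every edge of $Q$ is marked above.

Now do the same below. At each step the two outer sheets at $x$ are marked below. Each of them either contains an edge of $Q$ at $x$, or lies in a single region near $x$. In both cases it is also marked above. So $\eta'$ is marked both above and below, and the first stage is not undone.

At the end every edge of $Q$ is marked on both sides, so each 2-cell is entirely marked or entirely unmarked. By (a) the marked cells are dual to a stopping set $B$. All moves took place in $N$, so $X_B\subset Y\cup N$. Finally, $X_B$ contains the last graph $Q$, which was obtained from the first by Whitehead moves in $N$.
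\end{proof}

\begin{proposition}\label{tautbarrier}
Let $M$ be hyperbolic and let $\Gamma$ be a normal subgroup of finite index in $\pi_1M$. Then $M$ has a taut triangulation with a stopping set $B_0$ such that $X_{B_0}$ is connected and the image of $\pi_1X_{B_0}$ is a non-abelian subgroup of $[\Gamma,\Gamma]$.
\end{proposition}

\begin{proof}
Take a taut triangulation carrying a surface, as in Theorem \ref{known}. A component of the surface meets $X$ in a trivalent horizontal graph $\Lambda$, onto which it deformation retracts. Thus $\pi_1\Lambda$ is free of rank at least two and injects into $\pi_1M$.

Choose two elements $u,v$ of a free basis of $\pi_1\Lambda$, and $m>0$ with $u^m,v^m\in\Gamma$. Let $K$ be the normal closure of $w=u^mv^mu^{-m}v^{-m}$ in $\pi_1\Lambda$. Then $K$ is non-abelian and lies in $[\Gamma,\Gamma]$. Since $w$ is not a proper power, the one-relator group $D=\pi_1\Lambda/K$ is locally indicable \cite{Howie}. Hence it has a right-invariant total order \cite{BH}.

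Let $\Lambda_1$ be a finite connected subgraph of rank at least two in the cover of $\Lambda$ corresponding to $K$. We use the order to embed it in $\Lambda\times[0,1]$. Such embeddings are the \emph{stackings} of Louder and Wilton \cite{LW}. Label the vertices of the cover by pairs $(x,g)$, with $x$ a vertex of $\Lambda$ and $g\in D$, so that the lifts of an edge $e$ from $x$ to $x'$ run from $(x,g)$ to $(x',gg_e)$ for a fixed $g_e\in D$. Assign heights in $(0,1)$ to the finitely many labels $g$ occurring in $\Lambda_1$, preserving order, and extend linearly over edges. Two lifts of an edge are in the same order at both ends, so they are disjoint. We may therefore regard $\Lambda_1$ as a horizontal graph, and $\pi_1\Lambda_1$ injects into $[\Gamma,\Gamma]$.

Choose an embedded circle $\gamma\subset\Lambda_1$. Since $\Lambda_1/\gamma$ is not a tree, there is a non-constant edge path $\beta\colon[0,1]\to\Lambda_1$, without backtracking, that meets $\gamma$ exactly at its endpoints. In a thickening $\Lambda_1\times[0,1]$, set
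\[
Y=\gamma\times[0,1],\qquad Q=(\gamma\times\{0,1\})\cup\{(\beta(s),s):0\leq s\leq1\}.
\]
Then $Q$ is a connected horizontal graph of rank two. It immerses in $\Lambda_1$, so it is $\pi_1$-injective. Mark the regions contained in $Y$. Away from $Q$, zero or two sheets are marked along each 1-cell, so (a) holds. Condition (b) holds at $\gamma\times\{0\}$ and $\gamma\times\{1\}$.

Apply Lemma \ref{seal} with $N$ small, and let $X_{B_0}$ be the component of $X_B$ containing the graph it provides. The image of its fundamental group contains that of $\pi_1Q$. It is contained in that of $\pi_1\Lambda_1$, because $Y\cup N$ lies in a regular neighborhood of $\Lambda_1\times[0,1]$.
\end{proof}

\section{The Main Theorems}\label{Sec:4}

\subsection{Universal Triangulations}

\begin{theorem}\label{main1}
From an ideal triangulation $\T$ of $M$ with $n$ tetrahedra one can construct, by a fixed local rule, an ideal triangulation $\T'$ of $M$ with $25n$ tetrahedra whose lift to every finite cover of $M$ is universal. If $\T$ has essential edges, then so does $\T'$.
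\end{theorem}

\begin{proof}
Take the triangulation $\T'$ of Lemma \ref{ball}, and let $S$ be an essential surface in a finite cover of $M$. The covers corresponding to the components of $S$ are covers of $M$, so they have finite closures by Proposition \ref{allcovers}. By Proposition \ref{normalize}, $S$ spins in every direction.
\end{proof}

Projecting the isotopy to $M$ shows that every virtual fiber is regularly homotopic to an immersed spun-normal surface in $\T'$. The construction of $\T'$ requires no enumeration of normal surfaces. Given a surface, the terminating procedure in Proposition \ref{normalize} identifies its spun-normal form.

\begin{theorem}\label{main2}
Let $M$ be hyperbolic and let $d\geq1$. Then $M$ has a taut ideal triangulation whose lift to every cover of degree at most $d$ is universal. In particular, $M$ has a universal triangulation that is taut, is 1-efficient, and has essential edges.
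\end{theorem}

\begin{proof}
Let $\Gamma$ be the intersection of all subgroups of index at most $2d$ in $\pi_1M$, and take the triangulation of Proposition \ref{tautbarrier}. By Theorem \ref{known} it is 1-efficient and has essential edges. Let $S$ be a connected essential surface in a cover $M'$ of degree at most $d$. By Proposition \ref{normalize}, it suffices to show that the cover corresponding to $\pi_1S$ has finite closures.

By work of Thurston and Bonahon \cite{Bonahon,Canary}, either $\pi_1S$ is geometrically finite or $S$ is a virtual fiber. In the first case Lemma \ref{gf} applies. In the second, $S$ is embedded, so it is a fiber or a semi-fiber of $M'$. Hence $\pi_1S$ is the kernel of a fibration class $\phi\colon\pi_1M''\to\Z$, where $M''$ is $M'$ or a double cover of $M'$. Now $\Gamma\subset\pi_1M''$, so $[\Gamma,\Gamma]\subset\ker\phi$. Thus $X_{B_0}$ lifts to $M''$, where it satisfies the hypothesis of Lemma \ref{fiber}.
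\end{proof}

\subsection{Strict Angle Structures}

Let $M$ fiber with fiber a once-punctured torus $F$, and let $\hat M$ be the corresponding infinite cyclic cover, with deck group generated by $t$. Suppose $\T$ has a strict angle structure. We combine the thin position argument of Gabai \cite{Gabai} and Thompson \cite{Thompson} with combinatorial area \cite{LackWord}. Lackenby \cite{LackTorus} used this combination, for sweepouts by compact fibers, to determine the canonical decompositions of these manifolds.

Consider a disc in a tetrahedron whose boundary consists of normal arcs. Its \emph{area} is $\sum(\pi-\theta_i)-2\pi$, where the $\theta_i$ are the angles at its corners. A triangle has area zero, and a quadrilateral has positive area. Any other such disc meets the edges of the three opposite pairs $p$, $q$, and $p+q$ times each, with $p,q\geq1$. If the corresponding angles are $\alpha,\beta,\gamma$, its area is at least
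\begin{equation}\label{octagon}
2(\pi-\alpha)+2(\pi-\beta)+4(\pi-\gamma)-2\pi=4\pi-2\gamma>2\pi.
\end{equation}
A compact surface $A$ made of such discs has total area
\begin{equation}\label{GB}
-2\pi\chi(A)+\sum_{v\in\partial A}(\pi-\theta_v),
\end{equation}
where $\theta_v$ is the interior angle at the boundary vertex $v$. In particular, $A$ is not a sphere.

The link of the cusp of $\hat M$ is a triangulated open annulus $L$, and the end of a lift of $F_\epsilon$ is parallel to one end of $L$. Choose an essential simple closed curve $c$ in the 1-skeleton of $L$. Set $\kappa(\epsilon)=\sum_{v\in c}(\pi-\theta_v)$, measuring the angles on the side of $c$ away from that end. By \eqref{GB} this does not depend on $c$, and clearly $\kappa(-\epsilon)=-\kappa(\epsilon)$. If $\T$ is geometric and we use its dihedral angles, then $L$ is a Euclidean cylinder and $\kappa(\epsilon)=0$.

\begin{theorem}\label{main3}
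Let $M$ fiber over the circle with fiber a once-punctured torus $F$, and let $\T$ be an ideal triangulation of $M$ with a strict angle structure. Then at most one of the two spinning directions is realized by a spun-normal surface isotopic to $\mathring F$. If $\T$ is geometric, then neither is realized.
\end{theorem}

\begin{proof}
It suffices to show that $\kappa(\epsilon)>0$ whenever $\epsilon$ is realized. Let $S_0$ be a lift to $\hat M$ of such a spun-normal fiber, let $S_1=tS_0$, and let $W\cong\mathring F\times[0,1]$ be the region between them. Outside a compact set, $W$ is a union of prisms between parallel normal triangles.

Consider product projections $f\colon W\to[0,1]$ whose levels consist of normal triangles outside a compact set, and whose restriction to the edges is Morse with distinct critical values. Choose $f$ with the fewest critical points on edges. Subject to this, minimize the number of pairs consisting of a minimum and a higher maximum. Write $A_s=f^{-1}(s)$.

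\emph{Step 1: some minimum lies below some maximum.} A \emph{bigon} for a surface is an embedded disc bounded by an arc of the surface and an arc of an edge, and otherwise disjoint from the surface and the edges. A spun-normal surface has no bigon. Indeed, its dual graph immerses in the dual graph of the triangulation, so it is $\pi_1$-injective once the edges are removed from both it and the manifold. A bigon would give a non-trivial curve in the kernel.

There is at least one critical point. Otherwise $S_0$ and $tS_0$ would meet each edge equally often, whereas $S_0$ meets the edges far toward one end of $\hat M$ and misses those far toward the other. The lowest critical point is a minimum, since $S_0$ has no bigon. Likewise the highest is a maximum. So there are consecutive critical values $s_-<s_+$, belonging to a minimum and a maximum respectively.

\emph{Step 2: some $A_s$ with $s_-<s<s_+$ meets the faces only in normal arcs and circles.} After a rotation about the edge near each of these two critical points, we may assume that some face rises from the minimum and some face descends from the maximum. We may also assume that $f$ is Morse on the faces, with distinct critical values. None of this changes $f$ on the edges.

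Suppose an arc of $A_s$ in a face joins two consecutive points of $A_s$ on one side of the face. Call the disc that it cuts off \emph{low} or \emph{high}, according as the segment between those points lies below or above $A_s$. The disc may contain circles of $A_s$. It lies in the interior of $W$, because $S_0$ and $S_1$ meet the face in normal arcs.

If Step 2 fails, then every regular level between $s_-$ and $s_+$ has a low or a high disc. There is a low disc just above $s_-$ and a high disc just below $s_+$. So either some regular level has both, or there is a low disc just below a tangency with a face and a high disc just above it.

Suppose a regular level $A_s$ has both. The two discs are disjoint or share a single endpoint. Isotope the two edge segments across the discs into $A_s$. If they share an endpoint, their union can be perturbed to be monotone, which removes at least two critical points. If they are disjoint, perturb them to have a single minimum just above $s$ and a single maximum just below $s$. Either the number of critical points drops, or one minimum has moved up and one maximum has moved down, passing each other. These isotopies have compact support in the interior of $W$, so each case contradicts the choice of $f$.

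Suppose no regular level has both. Then the tangency changes the endpoints of both arcs, so it is a saddle involving both. The low and high segments are therefore adjacent segments $[p_1,p_2]$ and $[p_2,p_3]$ of one side of the face. At the singular level, a level arc through the saddle joins $p_1$ to $p_3$ and cuts off a disc. Isotope $[p_1,p_3]$ across this disc and make it monotone. This again removes at least two critical points, and Step 2 follows.

\emph{Step 3: counting area.} Take $A_s$ as in Step 2. Compress it along circles in faces, and inside tetrahedra, until all its pieces are discs bounded by normal arcs. Each compression splits off a sphere. If such a sphere met an edge, further compression would give a sphere made of discs bounded by normal arcs, contradicting \eqref{GB}. So each sphere misses the edges, and hence bounds a ball missing the edges. The resulting surface $A$ is therefore isotopic to $A_s$ by an isotopy fixing the edges.

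The minimum at $s_-$ gives a bigon for $A_s$, and so for $A$. Thus $A$ is not spun-normal, and by \eqref{octagon} its total area exceeds $2\pi$. Cut off its end along a curve of $L$ beyond which it consists of triangles. By \eqref{GB} the total area is $2\pi+\kappa(\epsilon)$. Hence $\kappa(\epsilon)>0$.
\end{proof}

\section{Examples and Questions}\label{Sec:5}

The figure-eight knot complement is the mapping torus of $\mu(x,y)=(y,3y-x)$ on $(\R^2\setminus\Z^2)/\Z^2$. Its cover $(\R^2\setminus\Z^2)\times\R$ has ideal vertices indexed by $\Z^2$. We name simplices of the infinite cyclic cover by their vertices there, up to translation. Put
\[
o=(-2,-1),\qquad p_k=(-1,k),\qquad q_k=(0,k),\qquad r_k=(1,k).
\]
The standard triangulation by two regular tetrahedra lifts to a layered stack of tetrahedra $u_j$, with $u_{j+2}=\mu u_j$ and
\[
u_0=op_{-1}p_0q_0,\quad u_1=p_{-1}p_0q_0q_1,\quad u_2=p_{-2}p_{-1}q_0q_1,\quad u_3=p_{-2}q_0q_1r_3.
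\]
Consecutive tetrahedra meet in a \emph{layer} of two faces, which is a copy of the fiber.

\begin{example}
Walsh \cite[\S5]{Walsh} asks whether, in a triangulation with essential edges, every fiber is isotopic either to a spun-normal surface or to a union of faces. We give a counterexample with four tetrahedra.

In the figure-eight knot complement, perform a 2-3 move at $p_{-2}q_0q_1$, creating the edge $p_{-1}r_3$. Each new tetrahedron has angle $2\pi/3$ at this edge and the opposite edge, and $\pi/6$ elsewhere. The face $p_{-1}q_0q_1$ now lies between tetrahedra with apexes $o$ and $r_3$. Their angles add to $5\pi/6$, $5\pi/6$, and $\pi/3$ along its sides, so their union is convex. A 2-3 move there gives a geometric triangulation, of the kind studied in \cite{DD}. By Theorem \ref{main3}, the fiber is not spun-normal in it.

A fiber made of faces would consist of two lattice triangles of area $\frac12$ related by a half-turn. Among the original faces the only such pairs are the layers, and one face of each layer has been removed. The faces created by the first move have a side with vector $(2,4)$, so they have integer area. Those created by the second have areas $2$, $\frac52$, and $1$. Hence the fiber is not a union of faces.
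\end{example}

\begin{example}
We show that one direction can occur in Theorem \ref{main3}. In the mapping torus of $\mu^2$, perform 2-3 moves at $p_{-2}q_0q_1$, $p_{-1}q_0q_1$, and $p_{-1}p_0q_1$, in that order. They create edges $e_1=p_{-1}r_3$, $e_2=p_0r_3$, and $e_3=r_3r_4$. The last is distinct from the old edge with the same endpoints. The moves replace $u_1,u_2,u_3$ by six tetrahedra. Name the four old edges by their vectors:
\[
a:(0,1),\qquad b:(1,0)\sim(1,3),\qquad c:(1,1)\sim(2,5),\qquad d:(2,1)\sim(1,2).
\]
In Table \ref{tab:angles}, each row sums to $20$ and each of the seven edges receives a total of $40$. So the table defines a strict angle structure.

\begin{table}[ht]
\centering
\begin{tabular}{l@{\qquad}lr@{\qquad}lr@{\qquad}lr}
tetrahedron & \multicolumn{6}{c}{pairs of opposite edges and their angles}\\ \hline
$p_0q_0q_1r_3$ & $a,e_2$ & 18 & $b,d$ & 1 & $b,c$ & 1\\
$p_{-1}p_0q_0r_3$ & $b,e_1$ & 2 & $a,b$ & 1 & $c,e_2$ & 17\\
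$p_0q_1r_3r_4$ & $c,e_3$ & 13 & $b,e_2$ & 1 & $d,e_1$ & 6\\
$p_{-1}p_0r_3r_4$ & $c,e_2$ & 4 & $a,e_3$ & 9 & $e_1,e_1$ & 7\\
$p_{-1}q_1r_3r_4$ & $d,e_3$ & 18 & $b,e_1$ & 1 & $c,d$ & 1\\
$p_{-2}p_{-1}q_1r_3$ & $b,e_1$ & 17 & $a,d$ & 1 & $c,d$ & 2\\
$op_{-1}p_0q_0$ & $a,d$ & 11 & $c,c$ & 1 & $b,b$ & 8
\end{tabular}
\medskip
\caption{A strict angle structure, in units of $\pi/20$.}\label{tab:angles}
\end{table}

In the infinite cyclic cover, let $U$ be the set of edges in or below the top layer of $u_0$. The faces of this layer are $p_{-1}p_0q_0$ and $p_0q_0q_1$. In the six new tetrahedra, no edge at $r_3$ or $r_4$ lies in $U$. Their only other face avoiding $r_3$ and $r_4$ is $p_{-2}p_{-1}q_1$, which has one side in $U$. Higher tetrahedra have no edges in $U$. Thus $U$ is closed.

Every finite set of edges lies in a translate of $U$, and a fiber spun upward meets the edges of each translate in finitely many points. By Proposition \ref{normalize}, the fiber spins upward. By Theorem \ref{main3}, it does not spin downward.
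\end{example}

\subsection{Questions}

The part of Bryant's question on angle structures that remains open is the following. For the figure-eight knot, the proof of Theorem \ref{main3} shows that every strict angle structure on such a triangulation would have $\kappa\neq0$.

\begin{question}
Does every fibered hyperbolic knot complement have a triangulation with a strict angle structure in which the fiber spins in at least one direction?
\end{question}

The triangulation of Theorem \ref{main2} depends on $d$, while that of Theorem \ref{main1} does not.

\begin{question}
Does every cusped hyperbolic 3-manifold have a taut triangulation whose lift to every finite cover is universal?
\end{question}

\end{document}
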